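\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\mass}{\mathbf M}
\newcommand{\st}{\operatorname{st}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Existence and rigidity of coisotropic branes}
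\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every symplectic manifold of dimension at least eight contains closed, embedded, non-Lagrangian coisotropic branes. They exist in every codimension $r\ge 2$ that linear algebra permits. In codimension one we find rigidity instead: a stable brane in a uniruled symplectic manifold is a Seifert fibration over a holomorphic symplectic orbifold. It follows that $\CC^n$ contains a closed stable non-Lagrangian brane of a permitted codimension $r$ if and only if $r\ge 2$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper concerns the existence of branes in a given symplectic manifold $(M,\omega_M)$ of dimension $2n$. A \emph{brane} is a coisotropic submanifold $Y$ with a closed $2$-form $F$ such that
$$\Omega:=F+i\,\omega_M|_Y$$
is a holomorphic symplectic form transversely to the characteristic foliation (see Definition \ref{def:brane}). The real dimension transverse to this foliation is then a multiple of four, say $4k$, and the codimension of $Y$ is $r=n-2k$. Kapustin and Orlov \cite{KO} introduced these objects because mirror symmetry asks for more A-branes than Lagrangian submanifolds supply. They are also the natural submanifolds of $M$ in generalized complex geometry \cite{Gua}.

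The case $k=0$ is that of Lagrangian submanifolds, and every Darboux ball contains a Lagrangian torus. For $k>0$ the brane condition is much more restrictive. Kirchhoff-Lukat and Zambon \cite{KLZ} studied how restrictive it is near a given brane, and showed that arbitrarily small perturbations of $Y$ can destroy it. The closed examples that we know from the literature \cite{KO,KLZ,LYY} either lie in special ambient manifolds, such as tori, holomorphic symplectic manifolds and products, or come with an ambient manifold built for the purpose by Gotay's theorem \cite{Gotay}. This leaves a basic global question: \emph{does a given symplectic manifold contain closed non-Lagrangian branes, and of which dimensions?} We know of no earlier answer, even for $\CC^n$.

\bigskip
\noindent\textbf{Main results}

Our first aim is existence. In codimension at least two, the dimension count above is the only constraint.

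\begin{thm*}[Theorem \ref{thm:exist}]
Let $k\ge1$ and $r\ge 2$. Every symplectic manifold of dimension $2(2k+r)$ contains a closed embedded brane $(Y,F)$ of codimension $r$, with $[F]$ integral.
\end{thm*}

In particular, all symplectic manifolds of dimension at least eight contain closed non-Lagrangian branes. As $[F]$ is integral, they carry line bundles as required in \cite{KO}. They are also \emph{stable}, in the usual sense for coisotropic submanifolds (Definition \ref{def:stable}). The main step of the proof is topological: we embed certain Heisenberg nilmanifolds of arbitrarily large dimension in Euclidean space, in codimension three and with a prescribed framing. An $h$-principle of Gromov then applies.

\bigskip
Our second aim is to understand codimension one, which includes the five-dimensional branes in symplectic six-manifolds.

\begin{itemize}
\item Stable branes of codimension one can have rich dynamics. Geodesic flows of hyperbolic $3$-manifolds and triply periodic minimal surfaces both give examples, see \S\ref{subsec:examples}. Holomorphic spheres in the ambient manifold rule out all such behaviour:

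\begin{thm*}[Theorem \ref{thm:rigid}]
The characteristic flow of a closed stable brane of codimension one in a uniruled symplectic manifold is periodic. Hence the brane is a Seifert fibration over a compact holomorphic symplectic orbifold.
\end{thm*}

This applies to $\CC P^n$ and to all Fano manifolds. Such branes do occur, for instance in $\CC P^3$.

\item In Euclidean space the periodic case is impossible too. So the existence theorem is optimal among stable branes:

\begin{thm*}[Theorem \ref{thm:sharp}]
Let $k\ge 1$ and $r\ge0$. Then $\CC^{2k+r}$ contains a closed stable brane of codimension $r$ if and only if $r\ge 2$. In particular, $\CC^n$ contains a closed stable non-Lagrangian brane if and only if $n\ge4$.
\end{thm*}

\item Without assuming stability, we show that a closed brane of codimension one in $\CC^n$, $n>1$, has $b_2>0$ (Proposition \ref{prop:b2}). This settles the question in \cite[\S 3.2]{KLZ} on hypersurfaces near the round $S^5\subset\CC^3$: none of them carries a brane structure.
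\end{itemize}

We do not know whether $\CC^{2k+1}$ contains a closed \emph{unstable} brane of codimension one, for $k\geq 1$. This is the only case of the existence question in $\CC^n$ that we leave open. Note also that our branes lie in Darboux balls. Like small Lagrangian tori, they should not be expected to define non-zero objects of a Fukaya category.

Several ideas below come from earlier work. The surgery argument in Lemma \ref{lem:browder} is Browder's \cite{BroEmb}. Multiplying by a small circle to obtain embeddings is familiar for Lagrangians \cite{ALP}. The proof of Theorem \ref{thm:rigid} combines neck stretching, as in the Viterbo--Eliashberg theorem on hyperbolic Lagrangians \cite[\S 1.7]{EGH}, with the generic rotation of a complex structure used by Solomon and Verbitsky \cite{SV} on hyperk\"ahler manifolds. The last step of Theorem \ref{thm:sharp} uses a theorem of Ginzburg \cite{Gin}. For other obstructions to coisotropic embeddings, see \cite{Zil}.

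\bigskip
\noindent\textbf{Notation:} Submanifolds are embedded. A closed manifold is compact, connected and without boundary. We write $\TT^l=\RR^l/\ZZ^l$, and $X_+$ for $X$ with a disjoint base point. The symbols $\Sigma^j$ and $\mathrm{Map}_*$ denote reduced suspension and the space of pointed maps, and $\pi^s_*$ denotes stable homotopy groups.

\section{Branes}\label{sec:branes}

After fixing terminology, we give three families of stable branes of codimension one in \S\ref{subsec:examples}, and an elementary obstruction in \S\ref{subsec:b2}.

\subsection{Main definitions}

Let $Y$ be a coisotropic submanifold of codimension $r$ in $(M,\omega_M)$. Write $\omega$ for the pullback of $\omega_M$ to $Y$. The characteristic distribution $E:=\ker\omega$ has rank $r$.

\begin{defn}[\cite{KO,Gua}]\label{def:brane}
A \emph{brane structure} on $Y$ is a closed $2$-form $F$ with $\ker F=E$, such that the endomorphism $I$ of $TY/E$ given by $F=\omega(I\cdot,\cdot)$ satisfies $I^2=-1$. The pair $(Y,F)$ is a \emph{brane}.
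\end{defn}

We always write $\Omega=F+i\omega$ and $\operatorname{rank}(TY/E)=4k$. On each local transversal to $E$, the structure $I$ is integrable and $\Omega$ is holomorphic symplectic; see \cite[\S 2]{KLZ}. Holonomy maps preserve $\Omega$, so they are holomorphic. Conversely, if $\omega$ is the imaginary part of a form that is locally the pullback of a holomorphic symplectic form by a submersion, then the real part is a brane structure.

\begin{defn}[\cite{Bolle,Gin}]\label{def:stable}
A brane is \emph{stable} if there are $1$-forms $\alpha_1,\dots,\alpha_r$ on $Y$ such that $E\subset\ker d\alpha_j$ for all $j$, and $\alpha_1\wedge\dots\wedge\alpha_r\wedge\omega^{2k}$ vanishes nowhere.
\end{defn}

A circle in $\CC$ is a stable brane, and products of stable branes are stable branes. When $r=1$ we write $\alpha=\alpha_1$ and $\xi=\ker\alpha\cong TY/E$. We let $R\in\Gamma(E)$ be the vector field with $\alpha(R)=1$. Its flow $\phi_t$ is the \emph{characteristic flow}; it preserves $\alpha$, $\xi$ and $\Omega$. Hypersurfaces of contact type are stable.

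\subsection{Examples in dimension six}\label{subsec:examples}

\begin{ex}[Tubes around K3 surfaces]\label{ex:K3}
Let $D$ be a smooth K3 surface in a K\"ahler threefold, such as a quartic in $\CC P^3$. Let $\pi\colon Y\to D$ be the unit normal bundle and $\alpha$ a Chern connection form. Then $d\alpha=\pi^*\kappa$ with $\kappa$ a real $(1,1)$-form. By the symplectic neighbourhood theorem, for small $t>0$ there is an embedding of $Y$ that induces the form $\pi^*(\omega_M|_D+t\kappa)$.

The form in brackets is K\"ahler. By the theorems of Yau and Moser it is diffeomorphic to a hyperk\"ahler form, so it is the imaginary part of a holomorphic symplectic form for another complex structure. Thus $Y$ is a stable brane with periodic flow.
\end{ex}

\begin{ex}[Geodesic flows]\label{ex:hyp}
Let $L$ be a closed oriented hyperbolic $3$-manifold, and $S^*L\subset T^*L$ the cosphere bundle of some radius. The oriented geodesics of hyperbolic space form the complex surface $(\CC P^1\times\CC P^1)\setminus\text{diagonal}$. It carries the $PSL(2,\CC)$-invariant holomorphic symplectic form $dz\wedge dw/(z-w)^2$; compare \cite{Ghys}.

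The stabilizer $\CC^*$ of a geodesic acts on the tangent space with weights $\pm1$. So every invariant real $2$-form is the imaginary part of a complex multiple of this form. This applies to the reduction of the canonical symplectic form. Hence $S^*L$ is a brane of contact type whose flow is Anosov.
\end{ex}

\begin{ex}[Minimal surfaces]\label{ex:min}
Let $S\subset\TT^3$ be a closed oriented minimal surface, with unit normal $\nu$. Consider $Y=S\times\TT^3$ in $(\TT^3\times\TT^3,\sum dx_j\wedge dy_j)$. On $S$ the form $dx_j$ is harmonic, so it is the real part of a holomorphic form, locally $f_j\,dz$. Put
$$\Omega=i\,dz\wedge\sum f_j\,dy_j .$$
This form is globally defined and closed, and $\Im\Omega=\omega$. The vectors $\Re f$ and $\Im f$ span the tangent plane of $S$. Hence $Y$ is a brane with $R=\sum\nu_j\partial_{y_j}$, and $\alpha=\sum\nu_j\,dy_j$ shows that it is stable. If $S$ is not flat, almost every orbit is dense in a $3$-torus. For related constructions by T-duality, see \cite{LYY}.
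\end{ex}

\subsection{A cohomological obstruction}\label{subsec:b2}

\begin{prop}\label{prop:b2}
Let $(Y,F)$ be a closed brane of codimension one in $\CC^{2k+1}$, with $k\ge1$. Then $F$ is not exact. In particular $b_2(Y)>0$.
\end{prop}

\begin{proof}
Since $\Omega^{k+1}=0$, expanding in $\Omega$ and $\bar\Omega$ gives
$$F^{2k}=\omega^{2k},\qquad \omega\wedge F^{2k-1}=0 .$$
Let $\lambda$ be a primitive of the standard symplectic form. As $Y$ bounds a compact domain, $\int_Y\lambda\wedge\omega^{2k}\ne0$ by Stokes' theorem. If $F=d\beta$, however, then
$$\int_Y\lambda\wedge\omega^{2k}=\int_Y\lambda\wedge d\beta\wedge F^{2k-1}=\int_Y\omega\wedge\beta\wedge F^{2k-1}=0.\qedhere$$
\end{proof}

\section{Branes of codimension at least two}\label{sec:exist}

In this section we prove the existence theorem. In \S\ref{subsec:heis} we describe a family of branes of codimension one in exact symplectic manifolds. In \S\ref{subsec:smooth} we embed one of them smoothly in Euclidean space, and in \S\ref{subsec:exist} we turn this into an embedding of a brane. We fix $k\ge1$ and put $N=4k+1$.

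\subsection{Heisenberg manifolds}\label{subsec:heis}

Let $B=\CC^{2k}/(\ZZ+i\ZZ)^{2k}=\TT^{4k}$, and
$$\Omega_0=\sum_{j=1}^k dz_{2j-1}\wedge dz_{2j}.$$
The real and imaginary parts of $\Omega_0$ have integral periods. Choose a principal $\RR/\ZZ$-bundle over $B$ with a connection of curvature $\Im\Omega_0$.

A tuple $\mathbf d$ of $4k$ positive integers defines a covering $B\to B$, which multiplies each real coordinate by the corresponding integer. Pulling back by it, we obtain a circle bundle $\pi\colon H_{\mathbf d}\to B$, a connection form $\lambda$, and a form $\Omega_{\mathbf d}$ on $B$, with
$$d\lambda=\pi^*\Im\Omega_{\mathbf d}.$$
The form $\Omega_{\mathbf d}$ is holomorphic symplectic for the pulled back complex structure. Therefore $H_{\mathbf d}\times\{0\}$, with $F=\pi^*\Re\Omega_{\mathbf d}$, is a stable brane in
\begin{equation}\label{eq:V}
V:=H_{\mathbf d}\times(-1,1),\qquad \omega_V:=d\big((1+t)\lambda\big).
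\end{equation}

The horizontal lifts of the coordinate vector fields of $B$, together with the generator of the circle action, trivialize $TH_{\mathbf d}$. We call this the \emph{standard framing}. Adding the coordinate fields of $\RR^3$, we also get a standard framing of $H_{\mathbf d}\times\RR^3$.

\begin{prop}\label{prop:smooth}
For some $\mathbf d$ there is an embedding $H_{\mathbf d}\times\RR^3\to\RR^{N+3}$ whose differential, viewed as a trivialization of the tangent bundle, is homotopic to the standard framing.
\end{prop}

\subsection{Smooth embeddings in codimension three}\label{subsec:smooth}

Let $Z$ be a closed manifold with a stable framing. Its identity map defines a framed bordism class
$$[Z]\in\pi^s_{\dim Z}(Z_+),$$
which is represented by the Pontryagin--Thom collapse of an embedding of $Z$ in a large Euclidean space. We need two topological lemmas, proved in Appendix \ref{app}.

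\begin{lem}\label{lem:browder}
Let $Z$ be a closed, stably framed manifold of dimension $N=4k+1\ge5$. Suppose that $[Z]$ is the stable class of a map $\rho\colon S^{N+2}\to\Sigma^2Z_+$. Then there is an embedding $Z\times\RR^3\to\RR^{N+3}$ that induces the given stable framing.
\end{lem}

\begin{lem}\label{lem:finite}
Consider a fibration over $\TT^l$. Suppose that its fibre has finitely many path components, each of which is a simple space with finite homotopy groups. Let $x$ be a point of the fibre over $0$. Then, for some $d\ge1$, the pullback under multiplication by $d$ has a section with value $x$ at $0$.
\end{lem}

The heart of the construction is to verify the hypothesis of Lemma \ref{lem:browder}.

\begin{lem}\label{lem:desusp}
For some $\mathbf d$, the class $[H_{\mathbf d}]$ of the standard framing is the stable class of a map $S^{N+2}\to\Sigma^2(H_{\mathbf d})_+$.
\end{lem}

\begin{proof}
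We write $H=H_{\mathbf d}$. Each use of Lemma \ref{lem:finite} below replaces $\mathbf d$ by a larger tuple, and all the data constructed up to that point are pulled back.

\smallskip
\emph{Step 1: maps into the circle fibres.} Let $L\to B$ be the Hermitian line bundle whose unit circle bundle is $H$. Let $S_b$ be the one-point compactification of $L_b\oplus\RR$, an oriented $3$-sphere. The pointed maps $S^3\to S_b$ of degree one form a bundle over $B$. Its fibre is a component of $\mathrm{Map}_*(S^3,S^3)$, with homotopy groups $\pi_{i+3}(S^3)$, $i\ge1$. These are finite by Serre's theorem. By Lemma \ref{lem:finite}, we may assume that this bundle has a section.

The circle $H_b\subset L_b\oplus\RR$ has a normal frame, formed by the radial direction and the $\RR$-direction. Compose the section with the resulting collapse maps $S_b\to\Sigma^2(H_b)_+$. We obtain pointed maps
$$\psi_b\colon S^3\to\Sigma^2(H_b)_+ ,$$
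depending continuously on $b\in B$, which are isomorphisms on third homology.

\smallskip
\emph{Step 2: two sections over a smaller torus.} Write $B=B'\times S^1$, with $B'=\TT^{N-2}$. The projection $p\colon H\to B'$ is a bundle of $2$-tori $K_c$, $c\in B'$. Let $\cG\to B'$ and $\cS\to B'$ be the bundles with fibres
$$\cG_c=\mathrm{Map}_*\big(S^4,\Sigma^2(K_c)_+\big),\qquad
\cS_c=\varinjlim_j\,\mathrm{Map}_*\big(S^{4+j},\Sigma^{2+j}(K_c)_+\big),$$
and let $\st\colon\cG\to\cS$ be stabilization. We have $\pi_i(\cS_c)=\pi^s_{i+2}((K_c)_+)$. This group is finite for $i\ge1$, because $K_c$ has dimension two.

Two vector fields of the standard framing are tangent to the fibres of $p$, and they frame these fibres. The fibrewise Pontryagin--Thom construction therefore gives a section $\tau$ of $\cS$. It is compatible with pullback along coverings of $B'$.

On the other hand, the maps $\psi_b$ with $b\in\{c\}\times S^1$ assemble to a map $S^3\wedge S^1_+\to\Sigma^2(K_c)_+$, which is an isomorphism on fourth homology. Precompose it with a fixed map $S^4\to S^3\wedge S^1_+\simeq S^3\vee S^4$ of degree $\pm1$. This gives a section $\sigma$ of $\cG$. We choose the sign so that $\st\sigma$ and $\tau$ have the same degree on each fibre.

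\smallskip
\emph{Step 3: correcting $\sigma$.} We show that $\st\sigma$ can be made homotopic to $\tau$. Put $K=K_0$. Since $\Sigma^2K_+\simeq S^2\vee S^3\vee S^3\vee S^4$, we have
$$\pi_0(\cS_0)=\pi_2^s\oplus\pi_1^s\oplus\pi_1^s\oplus\ZZ=(\ZZ/2)^3\oplus\ZZ ,$$
where the last summand records the degree. So $\tau(0)-\st\sigma(0)$ lies in $(\ZZ/2)^3$. The groups $\pi_4(S^2)$ and $\pi_4(S^3)$ have order two, and map isomorphically to $\pi_2^s$ and $\pi_1^s$. Hence this difference is the stable class of some $\delta_0\in\pi_4(\Sigma^2K_+)$ with $2\delta_0=0$.

Such a class extends over the Moore space $S^4\cup_2e^5$. Now $\mathrm{Map}_*(S^4\cup_2e^5,\Sigma^2K_+)$ is a loop space. Its $i$-th homotopy group, $i\ge0$, is an extension of the $2$-torsion of $\pi_{i+4}(\Sigma^2K_+)$ by $\pi_{i+5}(\Sigma^2K_+)\otimes\ZZ/2$, so it is finite. Apply Lemma \ref{lem:finite} to the bundle of these mapping spaces over $B'$, and restrict the maps to $S^4$. We get a section $\delta$ of $\cG$ with $[\delta(0)]=\delta_0$.

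Replace $\sigma$ by the fibrewise loop sum of $\sigma$ and $\delta$. Then $\st\sigma(0)$ and $\tau(0)$ lie in the same component. The paths in $\cS_c$ from $\st\sigma(c)$ to $\tau(c)$ form a fibration over $B'$. Its fibre is equivalent to the loop space of $\cS_0$, all of whose homotopy groups are finite, including $\pi_0$. After a last use of Lemma \ref{lem:finite}, the sections $\st\sigma$ and $\tau$ are homotopic.

\smallskip
\emph{Step 4: conclusion.} The section $\sigma$ defines a map
$$\hat\sigma\colon\Sigma^4B'_+\to\Sigma^2H_+ .$$
By Step 3, its stable class is the Pontryagin--Thom transfer of the fibrewise framed bundle $p$. On framed bordism, this transfer sends a manifold over $B'$ to its pullback by $p$, with the sum of the two framings. So it sends $[B']$, with the translation invariant framing, to $\pm[H]$.

The invariant framing of $S^1$ is realized by a normally framed circle in $\RR^3$. Hence $[S^1]$ comes from a map $S^3\to\Sigma^2S^1_+$. If $[\TT^l]$ comes from a map $S^{l+2}\to\Sigma^2\TT^l_+$, then $[\TT^{l+1}]$ comes, up to sign, from
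$$S^{l+2}\wedge S^1\to\TT^l_+\wedge S^3\to\TT^l_+\wedge\Sigma^2S^1_+=\Sigma^2\TT^{l+1}_+ .$$
Thus $[B']$ comes from a map $S^{N}\to\Sigma^2B'_+$. Suspend it twice and compose with $\hat\sigma$. Up to a reflection of $S^{N+2}$, this is the required map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
Lemmas \ref{lem:desusp} and \ref{lem:browder} give an embedding that induces the standard framing stably. The two trivializations differ by a map $H_{\mathbf d}\to GL(N+3,\RR)$ that is stably null-homotopic. The inclusion of $GL(N+3,\RR)$ in the stable group is $(N+2)$-connected, and $\dim H_{\mathbf d}=N$. So this map is null-homotopic.
\end{proof}

\subsection{The existence theorem}\label{subsec:exist}

We use the open case of Gromov's $h$-principle for isosymplectic embeddings.

\begin{thm}[{\cite[\S 3.4.2]{GroPDR}, \cite[Theorem 12.1.1]{EM}}]\label{thm:hprinciple}
Let $(V,\omega_V)$ and $(U,\omega_U)$ be symplectic manifolds, with $V$ open and $\dim V\le\dim U-2$. Let $f\colon V\to U$ be an embedding with $f^*[\omega_U]=[\omega_V]$. Suppose that $df$ is homotopic, through fibrewise injective bundle maps covering $f$, to a bundle map that pulls $\omega_U$ back to $\omega_V$. Then $f$ is isotopic to an embedding $g$ with $g^*\omega_U=\omega_V$.
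\end{thm}

\begin{thm}\label{thm:exist}
Let $k\ge1$ and $r\ge2$. There is a principal $\TT^r$-bundle $Y\to\TT^{4k}$, and a holomorphic symplectic form on $\TT^{4k}$ with pullback $\Omega$ to $Y$, with the following properties.
\begin{itemize}
\item[i)] The form $F=\Re\Omega$ has integral periods.
\item[ii)] For every non-empty symplectic manifold $(M,\omega_M)$ of dimension $2(2k+r)$, there is an embedding $Y\to M$ that pulls $\omega_M$ back to $\Im\Omega$.
\end{itemize}
The image of this embedding, with the form $F$, is a closed stable brane of codimension $r$.
\end{thm}

\begin{proof}
Let $H=H_{\mathbf d}$ be as in Proposition \ref{prop:smooth}. Put $Y=H\times\TT^{r-1}$, and let $\Omega$ be the pullback of $\Omega_{\mathbf d}$. Then i) holds. By Darboux's theorem, $M$ contains a product $U\times U'$ of small open balls $U\subset\CC^{2k+2}$ and $U'\subset\CC^{r-2}$.

Consider the symplectic manifold $V$ of \eqref{eq:V}. In the standard framing of $V\times\RR^2\cong H\times\RR^3$, the form $\omega_V\oplus dx\wedge dy$ has constant coefficients, apart from the factor $1+t$ on the horizontal directions. So rescaling and a constant linear change turn this framing into a symplectic trivialization.

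Note that $U$ is diffeomorphic to $\RR^{N+3}$. Proposition \ref{prop:smooth}, followed by a reflection if necessary, gives an embedding $V\times\RR^2\to U$ whose differential is homotopic to a symplectic bundle isomorphism. Its restriction to $V\times\{0\}$ satisfies the hypotheses of Theorem \ref{thm:hprinciple}, since both symplectic forms are exact. We obtain a symplectic embedding $g\colon V\to U$ of codimension two.

The symplectic vector bundles $TV$ and $TU$ are trivial. Hence the symplectic normal bundle of $g$ has zero integral first Chern class. It has real rank two, so it is trivial. By the symplectic neighbourhood theorem, $U$ contains a copy of
$$\big(H\times(-\epsilon,\epsilon),\omega_V\big)\times\{z\in\CC:|z|<\epsilon\}$$
for some $\epsilon>0$. In it lies the product of the stable brane $H\times\{0\}$ with the circle $|z|=\epsilon/2$. Multiplying by $r-2$ small circles in $U'$, we get the required stable brane.
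\end{proof}

\begin{rmk}[Branes with non-closed leaves]\label{rem:hyp4}
For $k=1$ there is a shorter construction, with different dynamics. Let $L$ be as in Example \ref{ex:hyp}. It is parallelizable, so it has a Lagrangian immersion in $\CC^3$, and therefore $L\times S^1$ has a Lagrangian embedding in $\CC^4$ \cite{ALP}. A Weinstein neighbourhood of it contains the stable brane $S^*L\times S^1$, for a small radius. Most of its characteristic leaves are dense. So Theorem \ref{thm:rigid} below has no analogue in codimension two.
\end{rmk}

\section{Branes of codimension one}\label{sec:rigid}

Throughout this section $(Y,F)$ is a closed stable brane of codimension one. In \S\ref{subsec:periods} we show that the integrals of $\Omega$ over chains bounded by closed orbits form a countable set. In \S\ref{subsec:currents} we deduce that, for a suitable almost complex structure, holomorphic curves of finite energy in $\RR\times Y$ are cylinders over closed orbits. The rigidity theorems follow in \S\ref{subsec:uniruled} and \S\ref{subsec:euclid}.

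Closed orbits of a brane may be very degenerate, so the compactness theorems of symplectic field theory do not apply directly. We work with integral currents instead, and refer to \cite{Fed} for their properties. The mass of a current $C$ is $\mass(C)$, and its mass measure is $\|C\|$.

\subsection{Periods}\label{subsec:periods}

\begin{lem}\label{lem:linear}
There is a metric $h$ on $\xi$, and a family $J_\theta$ of $h$-orthogonal complex structures on $\xi$, such that
$$\Omega(v,J_\theta v)=(\sin\theta+i\cos\theta)\,h(v,v)\qquad\text{for all }v\in\xi,\ \theta\in\RR.$$
\end{lem}

\begin{proof}
Choose an $I$-invariant metric $h_0$ on $\xi$, and write $\omega=h_0(S\cdot,\cdot)$. Skew-symmetry of $F$ means that $\omega(Iv,w)=\omega(v,Iw)$, so $S$ anticommutes with $I$. Hence $J':=S(-S^2)^{-1/2}$ is an $\omega$-compatible complex structure that anticommutes with $I$.

Put $h=\omega(\cdot,J'\cdot)$ and $J''=J'I$. Then $J'$ and $J''$ are anticommuting $h$-orthogonal complex structures, with $\omega=h(J'\cdot,\cdot)$ and $F=h(J''\cdot,\cdot)$. Take $J_\theta=\cos\theta\,J'+\sin\theta\,J''$.
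\end{proof}

We give $Y$ the metric $\alpha^2+h$. The periods of the closed orbits of $R$ have a positive lower bound $t_0$. An \emph{orbit cycle} is a finite integer combination of closed orbits.

\begin{rmk}\label{rem:orbitcycle}
An integral $1$-cycle that vanishes on all $1$-forms $\beta$ with $\beta(R)=0$ is an orbit cycle. Indeed, it is tangent to $E$ almost everywhere. By \cite[4.2.25]{Fed} it is a sum of simple closed Lipschitz curves whose lengths add up to its mass. Each of these curves is tangent to $E$, hence is a closed orbit, and has length at least $t_0$.
\end{rmk}

For $b>0$, let $\cP_b\subset\CC$ be the set of numbers $Z(\Omega)$, where $Z$ is an integral $2$-current in $Y$ such that $\partial Z$ is an orbit cycle and $\mass(Z),\mass(\partial Z)\le b$. Put $\cP=\bigcup_b\cP_b$.

\begin{lem}\label{lem:periods}
Each set $\cP_b$ is finite. In particular, $\cP$ is countable.
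\end{lem}

\begin{proof}
The set $O=\{(x,t)\in Y\times[t_0,b]:\phi_t(x)=x\}$ is compact. Each of its points defines a cycle $\gamma_{x,t}$. We claim that for all $(x',t')\in O$ near a given $(x,t)\in O$, the difference $\gamma_{x',t'}-\gamma_{x,t}$ bounds a chain of uniformly bounded mass on which $\Omega$ integrates to zero.

Take a small transversal $D$ at $x$, identified holomorphically with a ball centred at $x$. Let $P\colon D'\to D$ be the return map with return time close to $t$, defined on a smaller ball $D'$. It is holomorphic and preserves $\Omega$. The orbit $\gamma_{x',t'}$ passes through a fixed point $z$ of $P$ near $x$.

Let $c$ be the segment from $x$ to $z$. Flowing $c$ until it reaches $P(c)$ sweeps out a strip tangent to $R$, on which $\Omega$ vanishes. Add to this strip the cone in $D$ over the loop $P(c)-c$, with the appropriate sign. The result is a chain of bounded mass with boundary $\gamma_{x',t'}-\gamma_{x,t}$.

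Write $\Omega|_D=d\beta$ and $P^*\beta-\beta=df$. The integral of $\Omega$ over the cone is $f(z)-f(x)$. The fixed points of $P$ form a complex analytic set, and $df$ pulls back to zero on its regular part. Near $x$ this set is a finite union of irreducible analytic sets through $x$, each with a connected dense regular part. Hence $f(z)=f(x)$ for $z$ near $x$, which proves the claim.

By compactness of $O$, every closed orbit of period at most $b$ is joined to one of finitely many cycles by such a chain. An orbit cycle of mass at most $b$ is a signed sum of at most $b/t_0$ such orbits. So each element of $\cP_b$ equals $Z'(\Omega)$, where $Z'$ has uniformly bounded mass and $\partial Z'$ lies in a fixed finite set.

Two such currents with the same boundary differ by an integral cycle of bounded mass. These cycles represent a bounded, hence finite, subset of the integral lattice in $H_2(Y;\RR)$. Since $\Omega$ is closed, the lemma follows.
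\end{proof}

From now on we fix $\theta\in(0,\pi/4)$ such that, with $\zeta=\sin\theta+i\cos\theta$,
\begin{equation}\label{eq:generic}
a\zeta\notin\cP\qquad\text{for all real }a>0 .
\end{equation}
Lemma \ref{lem:periods} shows that only countably many values of $\theta$ are excluded.

\subsection{Holomorphic currents in $\RR\times Y$}\label{subsec:currents}

Let $s$ be the coordinate on $\RR$. Give $\RR\times Y$ the product metric, and the orthogonal almost complex structure $J$ with $J\partial_s=R$ and $J|_\xi=J_\theta$. Let $w$ be a unit tangent vector, with component $w_\xi$ in $\xi$. The number $e:=|w_\xi|^2\in[0,1]$ depends only on the complex line through $w$. We have
\begin{equation}\label{eq:pointwise}
\Omega(w,Jw)=\zeta e,\qquad (ds\wedge\alpha)(w,Jw)=1-e,\qquad |d\alpha(w,Jw)|\le c_0\,e
\end{equation}
for a constant $c_0$. The last inequality uses stability, that is, $\iota_Rd\alpha=0$.

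A \emph{holomorphic cycle} is a locally integral $2$-current $C$ in $\RR\times Y$, without boundary, whose oriented tangent planes are complex lines $\|C\|$-almost everywhere. Its \emph{energy} is $\cE=\int e\,d\|C\|$.

\begin{prop}\label{prop:trivial}
Let $C$ be a holomorphic cycle of finite energy. Suppose that its mass in $(s,s+1)\times Y$ is at most $A_1$, for every $s$. Then the support of $C$ lies in $\RR\times Y_{A_1}$, where $Y_{A_1}$ is the union of the closed orbits of period at most $A_1$.
\end{prop}

\begin{proof}
For almost every $s$, the slice $\Gamma_s$ of $C$ at height $s$ is an integral $1$-cycle in $Y$. Let $C[s,s']$ be the restriction of $C$ to $(s,s')\times Y$, and let $\pr$ be the projection to $Y$. For all $s<s'$ outside a null set, which includes the levels charged by $\|C\|$, we have
$$\partial\,\pr_*C[s,s']=\Gamma_{s'}-\Gamma_s,\qquad \big(\pr_*C[s,s']\big)(\Omega)=\zeta\int_{(s,s')\times Y}e\,d\|C\| .$$

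\emph{Step 1: distant slices are close to orbit cycles.} For $j\in\ZZ$, let $\cE_j$ be the energy in $(j,j+1)\times Y$. Then $\cE_j\to0$ as $|j|\to\infty$. The unit tangent vector of a slice lies in the tangent plane of $C$, so its $\xi$-component has length $\sqrt e$. The coarea formula and the Cauchy--Schwarz inequality give
$$\int_j^{j+1}\mass(\Gamma_s)\,ds\le A_1,\qquad \int_j^{j+1}\Big(\int\sqrt e\,d\|\Gamma_s\|\Big)ds\le\sqrt{A_1\cE_j}.$$
So we can choose $s_j\in(j,j+1)$, outside the null set, such that $\mass(\Gamma_{s_j})\le3A_1$ and
$$|\Gamma_{s_j}(\beta)|\le3\sqrt{A_1\cE_j}\,\sup|\beta|\qquad\text{whenever }\beta(R)=0 .$$

By the compactness theorem \cite[4.2.17]{Fed}, any sequence of these slices with $|j|\to\infty$ has a subsequence that converges in the flat norm. By Remark \ref{rem:orbitcycle}, the limit is an orbit cycle, of mass at most $3A_1$. By the isoperimetric inequality, an integral cycle of small flat norm bounds an integral current of small mass. Hence, for large $|j|$, there are orbit cycles $\gamma_j$ and integral $2$-currents $D_j$ with
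$$\mass(\gamma_j)\le3A_1,\qquad \partial D_j=\Gamma_{s_j}-\gamma_j,\qquad \mass(D_j)\to0\ \text{ as }|j|\to\infty .$$

\emph{Step 2: the energy vanishes.} For large $|j|$, put
$$Z_j=\pr_*C[s_j,s_{j+1}]-D_{j+1}+D_j .$$
These currents have uniformly bounded mass, and $\partial Z_j=\gamma_{j+1}-\gamma_j$. So the numbers $Z_j(\Omega)$ lie in a single set $\cP_b$. They tend to zero as $|j|\to\infty$. Since $\cP_b$ is finite, $Z_j(\Omega)=0$ for all large $|j|$.

Now put $W_j=\pr_*C[s_{-j},s_j]-D_j+D_{-j}$, for large $j>0$. Its boundary is $\gamma_j-\gamma_{-j}$, so $W_j(\Omega)\in\cP$. We have $W_{j+1}-W_j=Z_j+Z_{-j-1}$, so the sequence $W_j(\Omega)$ is eventually constant. Its limit is $\zeta\cE$. Thus $\zeta\cE\in\cP$, and \eqref{eq:generic} forces $\cE=0$.

\smallskip
\emph{Step 3: conclusion.} Almost every tangent plane of $C$ is now the oriented span of $\partial_s$ and $R$. Hence $\|C\|=\int\|\Gamma_s\|\,ds$, and almost every $\Gamma_s$ is a sum of positively oriented closed orbits, with $\mass(\Gamma_s)=\Gamma_s(\alpha)$. As $d\alpha$ vanishes on the tangent planes of $C$, this number does not depend on $s$. So it is at most $A_1$. Therefore $\|C\|$ is concentrated on $\RR\times Y_{A_1}$, which is a closed set.
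\end{proof}

\subsection{Branes in uniruled manifolds}\label{subsec:uniruled}

\begin{defn}
A closed symplectic manifold $(M,\omega_M)$ is \emph{uniruled} if there is $A>0$ with the following property. For every $\omega_M$-tame almost complex structure, every point of $M$ lies on a non-constant holomorphic sphere of symplectic area at most $A$.
\end{defn}

This holds for $\CC P^n$ \cite{Gro85,MS}. More generally, it holds if some genus zero Gromov--Witten invariant with a point constraint, in a non-zero class, does not vanish. By a theorem of Koll\'ar and Ruan \cite{Ruan}, this covers all Fano manifolds.

\begin{thm}\label{thm:rigid}
Let $(Y,F)$ be a closed stable brane of codimension one in a uniruled symplectic manifold $(M,\omega_M)$. Then $\phi_t$ is the identity for some $t>0$. The leaf space of $Y$ is a compact complex orbifold, on which $F+i\omega$ induces a holomorphic symplectic form.
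\end{thm}

\begin{proof}
\emph{Step 1: stretching the neck.} For small $\epsilon>0$, the hypersurface $Y$ has a collar $(-2\epsilon,2\epsilon)\times Y$ on which $\omega_M=\omega+d(s\alpha)$ \cite{Gotay}. We may assume that $2\epsilon c_0\le1/4$. Let $\chi(s)$ be a function with $|\chi|<2\epsilon$ and $\chi'>0$, and put $\omega_\chi=\omega+d(\chi\alpha)$. Since $\cos\theta>1/2$, \eqref{eq:pointwise} gives
\begin{equation}\label{eq:tame}
\omega_\chi(w,Jw)\ge\tfrac14e+\chi'(1-e)
\end{equation}
for unit vectors $w$. In particular, $\omega_M$ tames $J$ on the collar. Choose a tame almost complex structure on $M$ that equals $J$ near $[-\epsilon,\epsilon]\times Y$.

For $T\geq1$, replace $[-\epsilon,\epsilon]\times Y$ by the neck $[-T-\epsilon,T+\epsilon]\times Y$, equipped with $J$. This yields an almost complex manifold $(M_T,J_T)$. Consider any increasing diffeomorphism
$$\chi\colon[-T-\epsilon,T+\epsilon]\to[-\epsilon,\epsilon]$$
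that is a translation near each end. It defines a diffeomorphism $M_T\to M$. The pullback of $\omega_M$ equals $\omega_\chi$ on the neck, and tames $J_T$ by \eqref{eq:tame}. Different choices of $\chi$ are isotopic, so they give cohomologous forms.

Fix $y\in Y$. As $M$ is uniruled, there is a non-constant $J_T$-holomorphic sphere through $(0,y)$ whose symplectic area is at most $A$, for every choice of $\chi$. Let $C_T$ be the current that it defines in $(-T,T)\times Y$. By \eqref{eq:tame}, the energy of $C_T$ is at most $4A$. On any given unit interval in $[-T,T]$ we can arrange that $\chi'\ge\epsilon$. Hence the mass of $C_T$ over each such interval is at most
$$A_1:=4A+A/\epsilon .$$

\emph{Step 2: passing to the limit.} By the compactness theorem, $C_T$ converges weakly, along a sequence $T\to\infty$, to a locally integral cycle $C$ in $\RR\times Y$. Let $\kappa=\langle J\cdot,\cdot\rangle$. By Wirtinger's inequality, $\kappa\le1$ on unit oriented planes, with equality exactly on complex lines. For compactly supported $f\ge0$ we get
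$$\|C\|(f)\le\liminf\|C_T\|(f)=\lim C_T(f\kappa)=C(f\kappa)\le\|C\|(f).$$
So $C$ is a holomorphic cycle, and $\|C_T\|\to\|C\|$ as measures.

The mass bound $A_1$ passes to $C$. So does the energy bound, because the energy density is obtained by evaluating $\omega/\cos\theta$. By the monotonicity lemma for holomorphic curves, the mass of $C_T$ in any fixed small ball around $(0,y)$ has a positive lower bound independent of $T$. Hence $(0,y)$ lies in the support of $C$.

Proposition \ref{prop:trivial} shows that $y\in Y_{A_1}$. As $y$ was arbitrary, every orbit is closed, with period at most $A_1$.

\smallskip
\emph{Step 3: a common period.} What remains is a special case of Wadsley's theorem \cite{Wad}, which we prove directly. Let $P$ be the first return map on a small transversal at a point $x$. By the bound on the periods, there is $m$ such that each point near $x$ is fixed by one of $P,\dots,P^m$. Hence $P^{m!}$ is the identity near $x$.

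Let $t(z)$ be the return time of $P^{m!}$, so that $\phi_{t(z)}(z)=z$. Pulling back $\alpha$ by this identity gives $\alpha+dt=\alpha$. So $t(z)$ is constant, and the flow has a common period on a neighbourhood of $x$. Finitely many such neighbourhoods cover $Y$, and the periods on two overlapping ones are commensurable. Since $Y$ is connected, the flow is periodic.

Thus $R$ generates a locally free circle action. Local transversals are orbifold charts for the quotient, and $\Omega$ is an invariant holomorphic symplectic form on each of them.
\end{proof}

\begin{rmk}
The hypothesis on $M$ is needed, by Examples \ref{ex:hyp} and \ref{ex:min}. Applied to the first of these, the theorem recovers the result of Viterbo and Eliashberg \cite[\S 1.7]{EGH} that an oriented hyperbolic $3$-manifold is never Lagrangian in a uniruled six-manifold.
\end{rmk}

\subsection{Branes in Euclidean space}\label{subsec:euclid}

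Let $Y\subset\CC^n$ be a closed stable hypersurface. Along $Y$ we have the symplectic splitting $T\CC^n=\langle\partial_s,R\rangle\oplus\xi$. Let $\Phi_t$ be the lift of $\phi_t$ that preserves the frame $(\partial_s,R)$ and equals $d\phi_t$ on $\xi$. Along a closed orbit $\gamma$, and in the constant trivialization of $T\CC^n$, it gives a path in $Sp(2n,\RR)$.

Up to sign, the mean Conley--Zehnder index $\mu(\gamma)$ of this path is the coisotropic Maslov index of \cite{Gin}. It is homogeneous under iteration of $\gamma$, and it vanishes if the path is a contractible loop. Since $Y$ is displaceable, the main theorem of \cite{Gin} applies. We need only the following part of it.

\begin{thm}[Ginzburg \cite{Gin}]\label{thm:ginzburg}
Every closed stable hypersurface in $\CC^n$ has a closed orbit $\gamma$ with $\mu(\gamma)\ne0$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $k\ge1$ and $r\ge0$. Then $\CC^{2k+r}$ contains a closed stable brane of codimension $r$ if and only if $r\ge2$.
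\end{thm}

\begin{proof}
For $r\ge2$ this is Theorem \ref{thm:exist}, and for $r=0$ it is clear. Suppose that $Y\subset\CC^n$ is a closed stable brane of codimension one, with $n=2k+1$. It lies in a ball, which embeds symplectically in $\CC P^n$ with a large multiple of the Fubini--Study form. By Theorem \ref{thm:rigid}, the flow has a period $t_1>0$. We show that $\mu$ vanishes on every closed orbit, contradicting Theorem \ref{thm:ginzburg}.

The loops $\gamma_x\colon t\mapsto\phi_t(x)$, $0\le t\le t_1$, are all homotopic. Let $\beta$ be a closed $1$-form on $Y$. Then $\beta\wedge\omega^{2k}=\beta(R)\,\alpha\wedge\omega^{2k}$, and the flow preserves the volume form $\alpha\wedge\omega^{2k}$. Averaging along the flow gives
$$\Big(\int_{\gamma_x}\beta\Big)\int_Y\alpha\wedge\omega^{2k}=t_1\int_Y\beta\wedge\omega^{2k}.$$
The right-hand side vanishes, because $\omega$ is exact and $k\ge1$. So $\gamma_x$ is a torsion class in $H_1(Y;\ZZ)$. Hence some iterate $\gamma$ of $\gamma_x$ is the boundary of a compact connected oriented surface $S$ mapping to $Y$.

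The pair $(I,\Omega)$ reduces the structure group of $\xi$ to the complex symplectic group $Sp(2k,\CC)$. This group is connected and simply connected. In particular, $\xi$ has a trivialization over $S$ that is compatible with $(I,\Omega)$. Together with $(\partial_s,R)$, it gives a symplectic trivialization of $T\CC^n$ over $S$. This differs from the constant one by a map $S\to Sp(2n,\RR)$. The restriction of that map to $\partial S$ is null-homologous, and therefore contractible.

The flow preserves $I$ and $\Omega$, and $\phi_{t_1}$ is the identity. So in the new trivialization, $\Phi_t$ along $\gamma$ is a loop in $Sp(2k,\CC)$, which is contractible. It is then a contractible loop in the constant trivialization too, and $\mu(\gamma)=0$. By homogeneity, $\mu$ vanishes on all closed orbits through $x$.
\end{proof}

\appendix

\section{Proofs of the topological lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem:browder}}

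We follow the method of \cite{BroEmb}: we construct the complement of the embedding as a homotopy type, and realize it by surgery. We include the argument because $Z$ is not simply connected and the framing matters.

\begin{proof}
\emph{The homotopy complement.} Put $P=Z\times D^3$. Collapsing $Z\times\{\text{point}\}$ gives a map $\partial P=Z\times S^2\to\Sigma^2Z_+$. Let
$$X=\Sigma^2Z_+\cup_\rho e^{N+3},$$
and let $q\colon\partial P\to X$ be the induced map. We turn $q$ into an inclusion by using its mapping cylinder.

The space $X$ is simply connected. Since $\rho$ has degree one, $\tilde H_i(X)=H_{i-2}(Z)$ for $i<N+2$, and $\tilde H_i(X)=0$ for $i\ge N+2$. By the K\"unneth formula,
$$\tilde H_i(\partial P)\to\tilde H_i(P)\oplus\tilde H_i(X)$$
is an isomorphism for $i\ne N+2$. By the Mayer--Vietoris sequence, $P\cup_{\partial P}X$ has the homology of $S^{N+3}$, and its fundamental class restricts to that of $(P,\partial P)$.

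Excision and the five lemma now show that $(X,\partial P)$ satisfies Poincar\'e duality in dimension $N+3=4k+4$, with integer coefficients. Its signature is zero, because in the middle degree the map $H^*(X,\partial P)\to H^*(X)$ factors through the cohomology of $P\cup X$.

\smallskip
\emph{A normal map.} Frame $P$ by the product framing, and $\partial P$ as its boundary. The framed bordism class of $q$ lies in
$$\pi^s_{N+2}(X_+)=\pi^s_{N+2}(X)\oplus\pi^s_{N+2}.$$
Its second component vanishes, since $\partial P$ bounds $P$. Its first component is, up to sign, the image of $[Z]\in\pi^s_N(Z_+)=\pi^s_{N+2}(\Sigma^2Z_+)$. This is the stable class of $\rho$, which is null-homotopic in $X$.

So there is a compact stably framed manifold $Q$ with $\partial Q=\partial P$, such that the framings fit together on $P\cup Q$, and there is a map $f\colon Q\to X$ extending $q$. Since $H_{N+3}(X)=0$, the boundary map $H_{N+3}(X,\partial P)\to H_{N+2}(\partial P)$ is injective. Hence $f$ has degree one as a map of pairs. It is a normal map for the trivial bundle over $X$, and it is the identity on the boundary.

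\smallskip
\emph{Surgery.} We use the fundamental theorem of simply connected surgery \cite[Chapter II, \S 1]{BroSurg}. It applies to a degree one normal map to a Poincar\'e pair $(X,\partial P)$, with $X$ simply connected, that is a homology isomorphism on the boundary. In dimensions $4k+4\ge8$, such a map is normally cobordant relative to the boundary to a homotopy equivalence, provided that source and target have the same signature.

The closed manifold $P\cup Q$ is stably framed, so its signature is zero. The intersection form of $P$ is zero. By Novikov additivity, $Q$ has signature zero. We may therefore assume that $f\colon Q\to X$ is a homotopy equivalence, with $Q$ still framed compatibly with $P$.

Then $P\cup Q$ is a homology sphere. It is simply connected by van Kampen's theorem, since $Q$ is simply connected and $\pi_1(\partial P)\to\pi_1(P)$ is an isomorphism. Remove an open disc from the interior of $Q$. By the $h$-cobordism theorem, what remains is a disc $D^{N+3}$. It contains $P$, and the framing of $P$ extends over it. A disc has only one stable framing, up to homotopy and orientation. Restricting to the interior of $P$ gives the required embedding.
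\end{proof}

\subsection{Proof of Lemma \ref{lem:finite}}

\begin{proof}
Give $\TT^l$ the product cell structure, with $0$ as its only vertex. Multiplication by $d$ is a cellular map, and it acts on $H^j(\TT^l;G)$ as multiplication by $d^j$, for any abelian group $G$.

The monodromy acts on the finite set of components of the fibre, and on their finite homotopy groups. After a first pullback, we may assume that it fixes the component of $x$ and acts trivially on its homotopy groups $\pi_j$ for $j<l$. We keep only this component. There is then a section over the $1$-skeleton with value $x$ at $0$.

Suppose that we have such a section over the $j$-skeleton, where $1\le j<l$. The obstruction to extending it over the next skeleton, after changing it on the $j$-cells, lies in $H^{j+1}(\TT^l;\pi_j)$. This obstruction is natural under pullback, so multiplication by $d=|\pi_j|$ kills it. After finitely many steps we have a section over $\TT^l$.
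\end{proof}

\end{document}
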